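\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ee}{\mathcal{E}_e}
\newcommand{\Em}{\mathcal{E}_m}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary solutions to a MEMS model]{A short construction of stationary solutions to a free boundary problem modeling MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauren\c{c}ot and Walker proved that a free boundary model for an electrostatically actuated clamped plate has a stationary solution at each level $\rho>2$ of the electrostatic energy, and that the associated voltage tends to zero as $\rho\to\infty$. In particular, there are at least two solutions for some small voltages. A short, self-contained proof of this theorem is given. The Euler--Lagrange equation of a constrained minimizer is first derived in a form that requires only finite energy of the potential. This equation makes the free boundary $C^2$, so that no regularity theory on rough domains is needed.
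\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

A basic component of many microelectromechanical systems (MEMS) is a clamped elastic plate which bends toward a rigid ground plate when a voltage is applied \cite{PB03,LW17}. In rescaled variables, the ground plate lies at height $z=-1$, the elastic plate is the graph of a function $u>-1$ on $I:=(-1,1)$, and the gap between them is
$$
\Omega(u):=\{(x,z)\in I\times\R\ :\ -1<z<u(x)\}\ .
$$
At equilibrium, the deflection $u$ and the electrostatic potential $\psi$ satisfy
\begin{align}
\beta u''''-\big(\tau+a\|u'\|_2^2\big)u'' &= -\lambda\big(\e^2|\partial_x\psi|^2+|\partial_z\psi|^2\big)(x,u(x))\ , && x\in I\ ,\label{ueq}\\
u(\pm1)=u'(\pm1)&=0\ ,\label{ubc}\\
\e^2\partial_x^2\psi+\partial_z^2\psi&=0 &&\text{in }\Omega(u)\ ,\label{psieq}\\
\psi&=\frac{1+z}{1+u(x)} &&\text{on }\partial\Omega(u)\ .\label{psibc}
\end{align}
Here $\|\cdot\|_p$ is the norm of $L_p(I)$. The bending coefficient $\beta>0$, the stretching coefficients $\tau,a\ge0$, and the aspect ratio $\e>0$ are fixed throughout, while $\lambda>0$ measures the squared voltage. The mechanical and electrostatic energies of a deflection are
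\begin{align*}
\Em(u)&:=\frac{\beta}{2}\|u''\|_2^2+\frac{\tau}{2}\|u'\|_2^2+\frac{a}{4}\|u'\|_2^4\ ,\\
\Ee(u)&:=\int_{\Omega(u)}\big(\e^2|\partial_x\psi_u|^2+|\partial_z\psi_u|^2\big)\,\rd(x,z)\ ,
\end{align*}
where $\psi_u$ solves \eqref{psieq}-\eqref{psibc}.

In the formal limit $\e=0$, and for $a=0$, each small $\lambda$ admits at least two solutions \cite{LW14b}. For $\e>0$ and small $\lambda$, the implicit function theorem gives a branch of solutions $(U_\lambda,\Psi_\lambda)$ with
\begin{equation}\label{branch}
U_\lambda\longrightarrow0\ \text{ in } H^4(I)\quad\text{as }\lambda\to0\ ,
\end{equation}
see \cite[Theorem~1.7]{LW14a} and \cite[Theorem~1.2]{LW16}. Lauren\c{c}ot and Walker \cite[Theorems~1.3 and~3.4]{LW16} showed that there are solutions off this branch. The aim of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}\label{T1}
Given any $\rho>2$, problem \eqref{ueq}-\eqref{psibc} has a solution $(u_\rho,\psi_\rho)\in H^4(I)\times H^2(\Omega(u_\rho))$ for some $\lambda=\lambda_\rho>0$, with the following properties.
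\begin{itemize}
\item[(i)] $\Ee(u_\rho)=\rho$, the functions $u_\rho$ and $\psi_\rho$ are even in $x$, and $-1<u_\rho<0$ in $I$.
\item[(ii)] $\lambda_\rho\le C(\rho-2)^{-2}$ with $C$ independent of $\rho$. In particular, $\lambda_\rho\to0$ as $\rho\to\infty$.
\item[(iii)] $u_\rho\ne U_{\lambda_\rho}$ when $\rho$ is large enough.
\end{itemize}
\end{theorem}

The branch $(U_\lambda)$ plays no role in the construction, and (iii) holds for any family satisfying \eqref{branch}.

As in \cite{LW16}, we minimize $\Em$ on a level set of $\Ee$. A minimizer is at first only known to lie in $H^2(I)$, and the main effort in \cite{LW16} goes into showing that the right-hand side of \eqref{ueq} is well defined and continuous at such deflections. This is done with anisotropic estimates and multiplication theorems in fractional Sobolev spaces. Later work on related models also establishes the regularity of the potential for general $H^2$-deflections before deriving the Euler--Lagrange equation \cite{LNW20,LW22}.

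We proceed in the opposite order. For any $C^1$-deflection, the derivative of $\Ee$ has the form $v\mapsto\int_I(pv+qv')\,\rd x$ with $p,q\in L_1(I)$. As the Euler--Lagrange equation is of fourth order, this crude information already shows that a minimizer is $C^2$. The potential therefore has to be studied only for $C^2$-deflections, where difference quotients suffice. To obtain a Lagrange multiplier before any regularity is known, we use the inequality
\begin{equation}\label{key}
\big(\Ee(u)-2\big)^2\le-\big(2+\e^2\|u'\|_2^2\big)\,\Ee'(u)[u^2]\ .
\end{equation}
It contains no boundary traces, so it passes from smooth to general deflections by density. It shows that the constraint is non-degenerate, and it also gives (ii). Moreover, it does not require $u\le0$. We can thus drop this constraint, which is imposed in \cite{LW16}, and recover the sign from the equation. The proof needs neither \v{S}ver\'ak's theorem on varying domains, nor the monotonicity of $\Ee$, nor a principal eigenfunction of the clamped plate, all of which enter \cite{LW16}. The fractional estimates of \cite{LW16} have other uses \cite{LWvar} and are not recovered here.

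Several ingredients come from earlier work, although we prove them below. Inequality \eqref{key} is a sign-free variant of the computation that bounds the multiplier in \cite[Theorem~3.4]{LW16}. Differentiating a Dirichlet integral after transforming it to a fixed domain is the classical route to Hadamard's formula \cite[Chapter~5]{HP05}, and is applied to MEMS in \cite{LW14a,LW22}. The first bound in Lemma~\ref{L:gap} is from \cite{ELW13}, and the profile $-(1-x^2)^2$ is used in \cite{LWvar}. The negativity of $u_\rho$ is a case of Boggio's principle \cite{Gr02,LW15}, which is elementary for even functions.

Section~\ref{sec:elec} treats the electrostatic energy, and Theorem~\ref{T1} is proved in Section~\ref{sec:min}. The standard difference quotient argument is written out in Section~\ref{sec:reg}.

\section{The electrostatic potential and its energy}\label{sec:elec}

We work with the sets
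$$
\mathcal{O}:=\{u\in C^1(\bar I)\ :\ \min u>-1\}\ ,\qquad S:=\mathcal{O}\cap H_0^2(I)\ ,
$$
where $H^2_0(I)$ consists of the functions in $H^2(I)$ satisfying \eqref{ubc}. This space is an algebra and embeds compactly in $C^1(\bar I)$. The set $\mathcal{O}$ is open in $C^1(\bar I)$, and $S$ is open in $H_0^2(I)$.

\subsection{The potential}

Let $u\in\mathcal{O}$, $w:=1+u$, and $R:=I\times(0,1)$. The substitution $z=-1+\eta w(x)$ defines a $C^1$-diffeomorphism from $\overline{R}$ onto $\overline{\Omega(u)}$. For $\theta(x,\eta)=\psi(x,z)$ we have
\begin{equation}\label{chain}
\partial_x\psi=\partial_x\theta-\eta\frac{w'}{w}\partial_\eta\theta\ ,\qquad \partial_z\psi=\frac{\partial_\eta\theta}{w}\ ,\qquad \rd(x,z)=w\,\rd(x,\eta)\ .
\end{equation}
Condition \eqref{psibc} becomes $\theta=\eta$ on $\partial R$, and the integral defining $\Ee$ becomes
\begin{equation}\label{D}
D(u,\theta):=\int_R\Big[\e^2w\Big(\partial_x\theta-\eta\frac{w'}{w}\partial_\eta\theta\Big)^2+\frac{(\partial_\eta\theta)^2}{w}\Big]\,\rd(x,\eta)\ .
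\end{equation}
The integrand equals $A_u\nabla\theta\cdot\nabla\theta$, where the matrix
$$
A_u:=\begin{pmatrix}\e^2w&-\e^2\eta u'\\ -\e^2\eta u'&(1+\e^2\eta^2|u'|^2)/w\end{pmatrix}
$$
is continuous and positive definite on $\overline R$. By the Lax--Milgram theorem, $L_u:=-\Div(A_u\nabla\,\cdot\,)$ is an isomorphism from $H_0^1(R)$ onto $H^{-1}(R)$. Hence \eqref{psieq}-\eqref{psibc} has exactly one weak solution $\psi_u\in H^1(\Omega(u))$. It corresponds to
\begin{equation}\label{theta}
\theta_u:=\eta+L_u^{-1}\Div(A_u\nabla\eta)\ ,
\end{equation}
and $\Ee(u)=D(u,\theta_u)$. By uniqueness, $\psi_0=1+z$, so that $\Ee(0)=2$. Also by uniqueness, the reflected deflection $u(-x)$ has the potential $\psi_u(-x,z)$. Thus $\Ee$ is invariant under reflection, and $\psi_u$ is even in $x$ whenever $u$ is even.

The only elliptic regularity we need is the following fact, proved in Section~\ref{sec:reg}.

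\begin{lemma}\label{L:reg}
If $u\in S\cap C^2(\bar I)$, then $\psi_u\in H^2(\Omega(u))$.
\end{lemma}

On a bounded Lipschitz domain in the plane, traces of $H^1$-functions belong to $L_4$ of the boundary. Therefore, for $u\in S\cap C^2(\bar I)$,
$$
g(u)(x):=\big(\e^2|\partial_x\psi_u|^2+|\partial_z\psi_u|^2\big)(x,u(x))
$$
defines a non-negative function $g(u)\in L_2(I)$.

\subsection{The energy}

We begin with two formulas for the derivative of $\Ee$.

\begin{proposition}\label{P:der}
The functional $\Ee$ is continuously Fr\'echet differentiable on $\mathcal{O}\subset C^1(\bar I)$. For each $u\in\mathcal{O}$ there are $p,q\in L_1(I)$ such that
\begin{equation}\label{weak}
\Ee'(u)[v]=\int_I(pv+qv')\,\rd x\ ,\qquad v\in C^1(\bar I)\ .
\end{equation}
If $u\in S\cap C^2(\bar I)$, then
\begin{equation}\label{had}
\Ee'(u)[v]=-\int_I g(u)\,v\,\rd x\ ,\qquad v\in H_0^2(I)\ .
\end{equation}
\end{proposition}

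\begin{proof}
The map $u\mapsto A_u$ is smooth from $\mathcal{O}$ to $C(\overline R,\R^{2\times2})$, and inversion of isomorphisms is smooth. By \eqref{theta}, both $\theta_u\in H^1(R)$ and $\Ee(u)=D(u,\theta_u)$ thus depend smoothly on $u$. The derivative of $u\mapsto\theta_u$ takes values in $H_0^1(R)$, where $\partial_\theta D(u,\theta_u)$ vanishes because $\theta_u$ is a weak solution. Hence $\Ee'(u)=\partial_uD(u,\theta_u)$.

Write $\psi=\psi_u$. The derivative of $w'/w$ in the direction $v$ is $(v/w)'$, so \eqref{D} and \eqref{chain} give
\begin{equation}\label{vol}
\Ee'(u)[v]=\int_{\Omega(u)}\Big[\frac{v}{w}\big(\e^2|\partial_x\psi|^2-|\partial_z\psi|^2\big)-2\e^2(1+z)\Big(\frac vw\Big)'\partial_x\psi\,\partial_z\psi\Big]\rd(x,z)\ .
\end{equation}
Since $\nabla\psi$ is square integrable, integration in $z$ yields \eqref{weak}.

Now let $u\in S\cap C^2(\bar I)$ and $v\in H_0^2(I)$. The integrand in \eqref{vol} is $F\cdot\nabla V$, with
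$$
F:=\big(-2\e^2\partial_x\psi\,\partial_z\psi\,,\ \e^2|\partial_x\psi|^2-|\partial_z\psi|^2\big)\ ,\qquad V:=(1+z)\frac{v}{w}\ .
$$
By Lemma~\ref{L:reg}, $F\in W_1^1(\Omega(u),\R^2)$, and $\Div F=-2\partial_z\psi\,(\e^2\partial_x^2\psi+\partial_z^2\psi)=0$. The $C^1$-function $V$ equals $v$ on the graph of $u$ and vanishes on the rest of $\partial\Omega(u)$. Gauss' theorem then shows that
$$
\Ee'(u)[v]=\int_I v(x)\,F(x,u(x))\cdot(-u'(x),1)\,\rd x\ .
$$
On the graph, $\psi=1$ and hence $u'\partial_z\psi=-\partial_x\psi$. It follows that $F\cdot(-u',1)=-g(u)$ there, which proves \eqref{had}.
\end{proof}

The next lemma keeps the two plates apart.

\begin{lemma}\label{L:gap}
Every $u\in S$ satisfies
$$
\int_I\frac{\rd x}{1+u}\le\Ee(u)\qquad\text{and}\qquad 1+u\ge\exp\big(-\|u'\|_\infty\,\Ee(u)\big)\ \text{ in }\bar I\ .
$$
\end{lemma}

\begin{proof}
For almost every $x$ we have $\int_0^1\partial_\eta\theta_u\,\rd\eta=1$, and so $\int_0^1(\partial_\eta\theta_u)^2\,\rd\eta\ge1$. The first bound now follows from \eqref{D}. Since $w(-1)=1$, it implies $|\ln w|\le\int_I|u'|/w\,\rd x\le\|u'\|_\infty\,\Ee(u)$.
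\end{proof}

\begin{lemma}\label{L:key}
Inequality \eqref{key} holds for every $u\in S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:der}, both sides of \eqref{key} are continuous on $S$. As $C_c^\infty(I)$ is dense in $H_0^2(I)$, we may assume that $u$ is smooth. Let $\psi=\psi_u$. The function $\psi-(1+z)$ equals $-u$ on the graph of $u$ and vanishes on the rest of $\partial\Omega(u)$. We multiply \eqref{psieq} by this function and integrate by parts. Since $\int_{\Omega(u)}\partial_z\psi\,\rd(x,z)=2$, the result is
$$
\Ee(u)-2=-\int_I u\,\big(\partial_z\psi-\e^2u'\partial_x\psi\big)(x,u(x))\,\rd x\ .
$$
On the graph, $|\partial_z\psi-\e^2u'\partial_x\psi|^2\le(1+\e^2|u'|^2)\,g(u)$. The Cauchy--Schwarz inequality therefore gives
$$
\big(\Ee(u)-2\big)^2\le\int_I\big(1+\e^2|u'|^2\big)\,\rd x\ \int_Iu^2g(u)\,\rd x\ ,
$$
and the last integral equals $-\Ee'(u)[u^2]$ by \eqref{had}.
\end{proof}

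\section{Minimization at fixed electrostatic energy}\label{sec:min}

Fix $\rho>2$ and put
$$
\mathcal{A}_\rho:=\{u\in S\ :\ u\text{ is even},\ \Ee(u)=\rho\}\ ,\qquad\mu(\rho):=\inf_{\mathcal{A}_\rho}\Em\ .
$$
We also set $u_*(x):=-(1-x^2)^2$.

\begin{proposition}\label{P:min}
The infimum $\mu(\rho)$ is attained, and $\mu(\rho)\le\Em(u_*)$.
\end{proposition}

\begin{proof}
The function $t\mapsto\Ee(tu_*)$ is continuous on $[0,1)$ and equals $2$ at $t=0$. Since $1+tu_*\le1-t+2x^2$, it tends to infinity as $t\to1$ by Lemma~\ref{L:gap}. Thus $tu_*\in\mathcal{A}_\rho$ for some $t\in(0,1)$, and $\mu(\rho)\le\Em(tu_*)\le\Em(u_*)$.

A minimizing sequence is bounded in $H_0^2(I)$, so a subsequence converges weakly in $H_0^2(I)$ and strongly in $C^1(\bar I)$ to an even function $u$. Passing to the limit in the second bound of Lemma~\ref{L:gap} gives $1+u\ge\exp(-\rho\|u'\|_\infty)>0$. Hence $u\in S$, and $\Ee(u)=\rho$ by continuity. Since $\Em$ is weakly lower semicontinuous, $\Em(u)=\mu(\rho)$.
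\end{proof}

\begin{proposition}\label{P:EL}
Every minimizer $u$ of $\Em$ on $\mathcal{A}_\rho$ satisfies $u\in H^4(I)$, $\psi_u\in H^2(\Omega(u))$, and $-1<u<0$ in $I$. The pair $(u,\psi_u)$ solves \eqref{ueq}-\eqref{psibc} for some $\lambda$ with
\begin{equation}\label{lam}
0<\lambda\le\frac{8\mu(\rho)\big(1+\e^2\sqrt{\mu(\rho)/\beta}\big)}{(\rho-2)^2}\ .
\end{equation}
\end{proposition}

\begin{proof}
Set $\sigma:=\tau+a\|u'\|_2^2\ge0$, and note that $u\not\equiv0$ because $\rho\ne2$.

\smallskip
\noindent\textbf{Step 1: The multiplier.} The function $u^2\in H_0^2(I)$ is even, and $\Ee'(u)[u^2]\ne0$ by Lemma~\ref{L:key}. The Lagrange multiplier rule thus applies in the even subspace of $H_0^2(I)$. It provides $\lambda\in\R$ such that
\begin{equation}\label{EL}
\int_I\big(\beta u''v''+\sigma u'v'\big)\,\rd x=\Em'(u)[v]=\lambda\,\Ee'(u)[v]
\end{equation}
for all even $v\in H_0^2(I)$. If $v$ is odd, then $u-tv$ is the reflection of $u+tv$, so both derivatives in \eqref{EL} vanish. Hence \eqref{EL} holds for all $v\in H_0^2(I)$.

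For $t\in[0,1)$ we have $tu\in S$ and $\Em(tu)<\mu(\rho)$, so that $\Ee(tu)\ne\rho$. As $\Ee(0)<\rho$, continuity forces $\Ee(tu)<\rho=\Ee(u)$ for all these $t$. Therefore $\Ee'(u)[u]\ge0$. Since $\lambda\Ee'(u)[u]=\Em'(u)[u]>0$, we conclude that $\lambda>0$.

\smallskip
\noindent\textbf{Step 2: Regularity.} By \eqref{weak} and \eqref{EL},
$$
\big(\beta u'''-\sigma u'+\lambda q\big)'=\lambda p\quad\text{in }\mathcal{D}'(I)
$$
with $p,q\in L_1(I)$. Thus $u'''\in L_1(I)$, and so $u\in C^2(\bar I)$. Lemma~\ref{L:reg} now gives $\psi_u\in H^2(\Omega(u))$, and \eqref{had} turns \eqref{EL} into
\begin{equation}\label{strong}
\beta u''''-\sigma u''=-\lambda g(u)\ .
\end{equation}
This is \eqref{ueq}, and $u\in H^4(I)$ because $g(u)\in L_2(I)$.

\smallskip
\noindent\textbf{Step 3: The sign.} Since $u\in C^3(\bar I)$ is even, $u'(0)=u'''(0)=0$. Integrating \eqref{strong}, we see that $y:=u'$ satisfies
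$$
-\beta y''(x)+\sigma y(x)=\lambda\int_0^xg(u)(s)\,\rd s\ge0\ ,\quad x\in(0,1)\ ,\qquad y(0)=y(1)=0\ .
$$
As $y\not\equiv0$, the strong maximum principle gives $y>0$ in $(0,1)$. Together with $u(1)=0$ and evenness, this shows that $u<0$ in $I$.

\smallskip
\noindent\textbf{Step 4: The bound on $\lambda$.} Since $-1<u\le0$, we have $u^2\le-u$. By \eqref{had} and \eqref{EL},
$$
-\lambda\Ee'(u)[u^2]=\lambda\int_Iu^2g(u)\,\rd x\le-\lambda\int_Iu\,g(u)\,\rd x=\Em'(u)[u]\le4\mu(\rho)\ .
$$
In addition, $\|u'\|_2^2=-\int_Iuu''\,\rd x\le\sqrt2\,\|u''\|_2\le2\sqrt{\mu(\rho)/\beta}$. Multiplying \eqref{key} by $\lambda$ and inserting these two bounds gives \eqref{lam}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u_\rho$ be a minimizer from Proposition~\ref{P:min}, let $\psi_\rho:=\psi_{u_\rho}$, and let $\lambda_\rho$ be given by Proposition~\ref{P:EL}. This is a solution with the stated regularity. It satisfies (i), the potential being even in $x$ because $u_\rho$ is even. Assertion (ii) follows from \eqref{lam} and $\mu(\rho)\le\Em(u_*)$. Finally, (ii), \eqref{branch}, and the continuity of $\Ee$ imply $\Ee(U_{\lambda_\rho})\to2$ as $\rho\to\infty$, whereas $\Ee(u_\rho)=\rho$. This proves (iii).
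\end{proof}

Since all minimizers on $\mathcal{A}_\rho$ are negative in $I$, adding the constraint $u\le0$ changes neither $\mu(\rho)$ nor the set of minimizers. The solutions found here are therefore exactly those of \cite{LW16}.

\section{Regularity of the potential for $C^2$-deflections}\label{sec:reg}

Lemma~\ref{L:reg} is a special case of the classical $H^2$-regularity on convex domains \cite[Theorem~3.2.1.2]{Gr85}, applied on $R$. For completeness we prove it directly. The clamped boundary conditions allow us to remove the corners by reflection, after which Nirenberg's difference quotients apply as in \cite[Chapter~8]{GT01}.

\begin{proof}[Proof of Lemma~\ref{L:reg}]
The matrix $A=(a_{ij}):=A_u$ is of class $C^1$ on $\overline R$, and $\phi:=\theta_u-\eta\in H_0^1(R)$ is a weak solution to
\begin{equation}\label{phi}
-\Div(A\nabla\phi)=f\ ,\qquad f:=\Div(A\nabla\eta)\in L_2(R)\ .
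\end{equation}
Extend $\phi$, $f$, and $a_{12}=a_{21}$ oddly across $x=1$, and extend $a_{11}$ and $a_{22}$ evenly. Identifying $x=3$ with $x=-1$, we obtain functions on the cylinder $Q:=(\R/4\mathbb{Z})\times(0,1)$, with $\phi\in H_0^1(Q)$. The extended matrix satisfies $A\ge c\,\mathrm{Id}$ for some $c>0$. It is Lipschitz continuous because $a_{12}=-\e^2\eta u'$ vanishes at $x=\pm1$. For $\xi\in H_0^1(Q)$, the function $\tilde\xi(x,\eta):=\xi(x,\eta)-\xi(2-x,\eta)$ belongs to $H_0^1(R)$, and hence
$$
\int_QA\nabla\phi\cdot\nabla\xi=\int_RA\nabla\phi\cdot\nabla\tilde\xi=\int_Rf\tilde\xi=\int_Qf\xi\ .
$$

For $h\neq0$ let $\delta_h\phi:=(\phi(\cdot+h,\cdot)-\phi)/h$, and take $\xi=-\delta_{-h}\delta_h\phi$. Then $\|\xi\|_{L_2(Q)}\le\|\nabla\delta_h\phi\|_{L_2(Q)}$, and the above identity reads
$$
\int_Q\big(A(\cdot+h,\cdot)\nabla\delta_h\phi+(\delta_hA)\nabla\phi\big)\cdot\nabla\delta_h\phi=\int_Qf\xi\ .
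$$
Consequently,
$$
c\,\|\nabla\delta_h\phi\|_{L_2(Q)}\le\mathrm{Lip}(A)\,\|\nabla\phi\|_{L_2(Q)}+\|f\|_{L_2(Q)}\ .
$$
This bound is uniform in $h$, so $\partial_x^2\phi$ and $\partial_x\partial_\eta\phi$ belong to $L_2(R)$. Equation \eqref{phi} then shows that $\partial_\eta(a_{22}\partial_\eta\phi)\in L_2(R)$. As $a_{22}\in C^1(\overline R)$ is positive, $\partial_\eta^2\phi\in L_2(R)$ as well. Thus $\theta_u\in H^2(R)$. The substitution $z=-1+\eta w(x)$ being now a $C^2$-diffeomorphism from $\overline R$ onto $\overline{\Omega(u)}$, we conclude that $\psi_u\in H^2(\Omega(u))$.
\end{proof}

\end{document}
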